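\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathscr D}
\newcommand{\core}{\mathscr C}
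\newcommand{\LX}{L_{\mathfrak X}}
\newcommand{\lref}{\lambda_{\mathrm r}}
\newcommand{\lbar}{\bar\lambda}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Relaxation Time of the Infinite Dimensional Boomerang Sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boomerang Sampler for a measure proportional to
$e^{-\Phi}\cN(0,\Sigma)$ on a Hilbert space. We bound its $L^2$ relaxation
time by means of a weighted Poincar\'e inequality for the underlying Gaussian
flow. For pure reflections the bound is exact up to a universal factor. No
second derivative of $\Phi$ is involved. We deduce exponential convergence when
$\Phi$ is the sum of a convex function whose gradient grows linearly and a
bounded function whose gradient grows quadratically, and we show that neither
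exponent can be increased. The results also cover contour reflections and
diffusion bridges with polynomial drift. For all the samplers considered,
exponential convergence is equivalent to exponential integrability of a hitting
time of a ball.
\end{abstract}

\maketitle

{\sc AMS Classification (MSC 2020).} 60J25 (primary); 65C05, 47D07 (secondary).

\tableofcontents

\section{Introduction}

The \emph{Boomerang Sampler} is a piecewise deterministic Markov process (PDMP)
for sampling from a measure with density proportional to $e^{-\Phi}$ with
respect to a Gaussian measure. Its state is a position and a velocity, and
between jumps it travels along an ellipse. The velocity is reflected at a rate
determined by $\nabla\Phi$, and it is redrawn at a constant rate $\lref$.

The sampler was proposed in finite dimensions by Bierkens, Grazzi, Kamatani and
Roberts \cite{BGKR}. Dobson and Bierkens constructed it on a Hilbert space and
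proved exponential convergence in $L^2$ \cite[Theorem 6.2]{DB}, using the
hypocoercivity method of \cite{DMS,ADNR}. To our knowledge theirs is still the
strongest convergence theorem for this process in infinite dimensions. It
requires that $\Phi$ has a bounded Hessian, that $\Phi$ is a convex function
plus a bounded function with two bounded derivatives, and that $\Phi$ satisfies
a second order Lyapunov inequality. The reflections must also preserve the norm,
which excludes the contour reflections of \cite{BGKR}. In finite dimensions,
explicit $L^2$ rates for related samplers are given in \cite{ADNR,LW,EGHLM,MN}.
These too rest on conditions on the second derivatives of the potential.

In this work we replace such conditions by a variational quantity $\Lambda$,
defined in \eqref{eq:Lambda}, which involves only $\Phi$ and $\nabla\Phi$. We
prove that the relaxation time satisfies
\[
\frac1{2\Lambda}\le\trel\le\frac{42}{\Lambda}.
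\]
The upper bound holds for all the samplers of \cite[Theorem 6.2]{DB} and for
contour reflections. The lower bound holds for the pure reflection
$v\mapsto-v$. We then obtain exponential convergence for $\Phi=\Phi_1+\Phi_2$
whenever $\Phi_1,\Phi_2$ are $C^1$,
\begin{equation}\label{eq:pq}
\Phi_1\text{ is convex},\quad \Phi_2\text{ is bounded},\quad
\|\nabla\Phi_1(x)\|\lesssim1+\|x\|^p,\quad
\|\nabla\Phi_2(x)\|\lesssim1+\|x\|^q,
\end{equation}
and $p=1$, $q=2$. This contains \cite[Theorem 6.2]{DB}, and the statement
becomes false if $p>1$ or $q>2$.

Several ideas that we use come from earlier work. Poincar\'e inequalities in
which the transport derivative is measured in a dual norm are the basis of the
variational approach to hypocoercivity \cite{AAMN,LW,EGHLM}. Ours has no time
variable, and its weight lets the dissipation caused by the reflections absorb
the reflection term of the generator. We pass through the singular value gap of
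Chatterjee \cite{Ch}, which in general governs only time averages. Eberle and
L\"orler \cite{EL} characterise the relaxation time of a general Markov process
by the singular value gap of its two-point motion. Here we remove the time
average by means of reversibility up to a change of sign of the velocity, a
structure studied for PDMPs in \cite{AL}.

\subsection{Structure of this work}

In Section~\ref{sec:construction} we construct the process and describe its
generator. Section~\ref{sec:relax} contains the bounds on the relaxation time.
In Section~\ref{sec:expconv} we give conditions on $\Phi$ under which
$\Lambda>0$, including conditions that allow polynomial growth of any degree,
and we show that the exponents in \eqref{eq:pq} are optimal. In
Section~\ref{sec:hitting} we give a necessary and sufficient condition for
exponential convergence that is valid for all our reflection mechanisms. The
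longer proofs are in Section~\ref{sec:proofs}.

\subsection{Notation}

Let $(\cH,\ip\cdot\cdot,\|\cdot\|)$ be a real separable Hilbert space, of
finite or infinite dimension, and let $\Sigma$ be a self-adjoint, positive
definite, trace class operator on $\cH$. We use the probability measures
\[
\pi_0=\nu_0=\cN(0,\Sigma),\qquad \pi\propto e^{-\Phi}\pi_0,\qquad
\mu_0=\pi_0\times\nu_0,\qquad \mu=\pi\times\nu_0 .
\]
Points of $\cZ=\cH\times\cH$ are written $z=(x,v)$, and functions of $x$ are
also regarded as functions on $\cZ$. We set $B_r=\{x:\|x\|\le r\}$ and
$\cZ_r=\{z:\|x\|^2+\|v\|^2\le r^2\}$. Recall that $\pi_0(B_r)>0$ for all $r>0$.
The periodic flow
\[
\varphi_t(x,v)=(x\cos t+v\sin t,\ v\cos t-x\sin t)
\]
preserves $\mu_0$ and each $\cZ_r$.

We write $\ip\cdot\cdot_\mu$ and $\|\cdot\|_\mu$ for the inner product and norm
of the real space $L^2_\mu$, and $\Var(f)=\|f-\mu(f)\|_\mu^2$. Put
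\[
\Pi f(x)=\int f(x,v)\,\nu_0(dv),\quad Ff(x,v)=f(x,-v),\quad
f^e=\tfrac12(f+Ff),\quad f^o=\tfrac12(f-Ff).
\]
Derivatives are Fr\'echet derivatives and operators carry the operator norm. We
write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $a^\pm=\max(\pm a,0)$.

\section{Construction of the Boomerang Sampler}\label{sec:construction}

The following hypothesis is in force throughout. Unless stated otherwise,
$\lref$ is an arbitrary positive constant.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{enumerate}[(i)]
\item $\Phi:\cH\to\R$ is $C^1$, $\nabla\Phi$ is bounded on bounded sets, and
$\int(1+\|\nabla\Phi\|)e^{-\Phi}d\pi_0<\infty$.
\item $\{E_n\}$ is a finite or countable family of mutually orthogonal
projections with $\sum_nE_nv=v$ for all $v\in\cH$. We set
$a_n(x,v)=\ip{\nabla\Phi(x)}{E_nv}$.
\item Each $R_n(x)$ is a bounded linear involution of $\cH$ that preserves
$\nu_0$, the map $(x,v)\mapsto R_n(x)v$ is Borel, and
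$a_n(x,R_n(x)v)=-a_n(x,v)$.
\end{enumerate}
\end{hypothesis}

Define
\[
\lambda_n=a_n^+,\qquad \lambda=\lref+\sum_n\lambda_n,\qquad
\lbar=\sum_n|a_n|,\qquad a=\sum_na_n=\ip{\nabla\Phi(x)}v .
\]
By Cauchy--Schwarz, $\lbar(x,v)\le\|\nabla\Phi(x)\|\|v\|$. So $\lambda$ and
$\lbar$ are $\mu$-integrable and bounded on bounded sets. The Boomerang Sampler
$(X_t,V_t)$ is the PDMP \cite{Da} that follows $\varphi_t$, replaces $v$ by
$R_n(x)v$ at rate $\lambda_n$, and redraws $v$ from $\nu_0$ at rate $\lref$. We
kill it if its jump times accumulate, and we denote its semigroup by $\cP_t$.
The jumps are described by the operators
\[
\cB_nf(x,v)=f(x,R_n(x)v),\qquad Jf=\lref\Pi f+\sum_n\lambda_n\cB_nf .
\]

\begin{example}[The samplers of Dobson and Bierkens]\label{ex:DB}
In \cite[Section 6]{DB} the $R_n$ are fixed isometric involutions that preserve
$\nu_0$ and satisfy $\sum_n(1-R_n)v=2v$. The operators $E_n=(1-R_n)/2$ are then
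orthogonal projections that sum to the identity, so they are mutually
orthogonal. Parts (ii) and (iii) of Hypothesis~\ref{hyp} hold, and the rates
used there equal $a_n^+$. The \emph{pure reflection} sampler has the single pair
$E_1=1$, $R_1=-1$. The \emph{factorised} sampler has one projection for each
vector of an eigenbasis of $\Sigma$.
\end{example}

\begin{example}[Contour reflections]\label{ex:contour}
As in \cite{BGKR}, take $E_1=1$ and
\[
R_1(x)v=v-2\frac{\ip{\nabla\Phi(x)}v}{\|\Sigma^{1/2}\nabla\Phi(x)\|^2}
\,\Sigma\nabla\Phi(x),
\]
with $R_1(x)=1$ where $\nabla\Phi(x)=0$. This involution changes the sign of
$a_1$, and it preserves $\nu_0$ because $R_1\Sigma R_1^*=\Sigma$. It may
increase $\|v\|$ by an arbitrarily large factor, so the non-explosion criterion
of \cite{DB} does not apply.
\end{example}

\begin{prop}\label{prop:wp}
Let $\lref\ge0$. The process is non-explosive for $\mu$-almost every initial
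condition, and $\mu$ is invariant. Moreover $\cP_t$ is a strongly continuous
contraction semigroup on $L^2_\mu$ with adjoint $\cP_t^*=F\cP_tF$.
\end{prop}

\begin{proof} See Section~\ref{sec:proofs2}. \end{proof}

\subsection{The generator}

Suppose that $f:\cZ\to\R$ is Borel and \emph{Lipschitz along orbits}, meaning
that $t\mapsto f(\varphi_tz)$ is Lipschitz for each $z$. Let
$\LX f(z)=\lim_{k\to\infty}k(f(\varphi_{1/k}z)-f(z))$ where this limit exists,
and $\LX f(z)=0$ elsewhere. By Fubini's theorem and the invariance of $\mu_0$, a
Borel property that holds at almost every time on every orbit holds
$\mu_0$-a.e., hence $\mu$-a.e. In particular $\LX$ obeys the product rule and
$\LX F=-F\LX$ almost everywhere. Integrating over one period and then over
$\mu_0$ shows that
\begin{equation}\label{eq:ibp0}
\int\LX f\,d\mu_0=0\qquad\text{whenever }\LX f\in L^1_{\mu_0}.
\end{equation}
Let $\sD$ be the space of bounded Borel functions that are Lipschitz along
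orbits. Applying \eqref{eq:ibp0} to $fe^{-\Phi}$ gives
\begin{equation}\label{eq:ibp}
\int\LX f\,d\mu=\int af\,d\mu\qquad\text{for }f\in\sD\text{ with }\LX f\in L^1_\mu .
\end{equation}

Let $(\cL,D(\cL))$ be the generator of $\cP_t$ in $L^2_\mu$, and let $\core$ be
the set of functions $\int_0^\infty e^{-t}\cP_th\,dt$ with $h$ bounded and
Borel. Since $(1-\cL)\core$ is dense, $\core$ is a core for $\cL$. We shall not
need a core of smooth functions.

\begin{lemma}\label{lem:core}
If $f\in\core$, then $f\in\sD$, $\LX f\in L^1_\mu$, and
$\cL f=\LX f+Jf-\lambda f$ almost everywhere. Furthermore
\begin{equation}\label{eq:energy}
\cE(f):=-\ip{\cL f}f_\mu
=\lref\|(1-\Pi)f\|_\mu^2+\frac12\sum_n\int\lambda_n(\cB_nf-f)^2d\mu .
\end{equation}
\end{lemma}

\begin{proof} See Section~\ref{sec:proofs2}. \end{proof}

\section{Relaxation time}\label{sec:relax}

Define the relaxation time by
\[
\trel=\inf\{t\ge0:\ \|\cP_tf-\mu(f)\|_\mu\le e^{-1}\|f-\mu(f)\|_\mu
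\text{ for all }f\in L^2_\mu\}.
\]
It is finite exactly when the sampler \emph{converges exponentially}, that is,
when there are $C,\kappa>0$ such that
\begin{equation}\label{eq:exp}
\|\cP_tf-\mu(f)\|_\mu\le Ce^{-\kappa t}\|f-\mu(f)\|_\mu
\qquad\text{for all }t\ge0,\ f\in L^2_\mu .
\end{equation}
For $f\in\sD$ set
\begin{equation}\label{eq:Lambda}
\cQ(f)=\int\frac{|\LX f|^2}{\lref+\lbar}\,d\mu+\lref\|(1-\Pi)f\|_\mu^2,
\qquad\text{and let}\qquad
\Lambda=\inf_{f\in\sD,\ \Var(f)>0}\frac{\cQ(f)}{\Var(f)} .
\end{equation}
If $\cQ(f)<\infty$ then $\LX f\in L^1_\mu$, by Cauchy--Schwarz. The function
$f_*(z)=e^{-\|x\|^2-\|v\|^2}$ is constant on orbits, so
$\cQ(f_*)\le\lref\Var(f_*)$. Therefore $\Lambda\le\lref$.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}[(i)]
\item For all $f\in L^2_\mu$ and $t\ge0$,
\[
\|\cP_tf-\mu(f)\|_\mu\le e^{1-\Lambda t/42}\,\|f-\mu(f)\|_\mu ,
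\]
and $\trel\le42/\Lambda$.
\item For the pure reflection sampler, $\trel\ge1/(2\Lambda)$. In particular
this sampler converges exponentially if and only if $\Lambda>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Whether $\Lambda$ is positive does not depend on $\lref$. Also, $\Lambda$
depends on the projections $E_n$ but not on the reflections $R_n$. Hence, for
every $\Phi$ and $\lref$, the relaxation time with contour reflections is at
most $84$ times the relaxation time with pure reflections.
\end{remark}

The proof of (i) has two steps. We first bound $\cQ$ in terms of $\cL$, and then
turn a lower bound on $\|\cL f\|_\mu$ into decay of the semigroup.

\begin{lemma}\label{lem:QL}
For $f\in\core$ we have
$\cQ(f)\le2\lref^{-1}\|\cL f\|_\mu^2+5\|\cL f\|_\mu\Var(f)^{1/2}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
\[
|Jf-\lambda f|^2\le\lambda\Big(\lref(\Pi f-f)^2+\sum_n\lambda_n(\cB_nf-f)^2\Big).
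\]
The bracket has $\mu$-integral at most $2\cE(f)$, and $\lambda\le\lref+\lbar$.
Since $|\LX f|^2\le2|\cL f|^2+2|Jf-\lambda f|^2$, the first term of $\cQ(f)$ is
at most $2\lref^{-1}\|\cL f\|_\mu^2+4\cE(f)$. The second term is at most
$\cE(f)$. Finally, $\mu(\cL f)=0$ gives
$\cE(f)\le\|\cL f\|_\mu\Var(f)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:flip}
Suppose that $s>0$ and $\|\cL f\|_\mu\ge s\Var(f)^{1/2}$ for all $f\in\core$.
Then, for all $T>0$ and $f\in L^2_\mu$,
\[
\Var(\cP_Tf)\le\Big(\frac4{s^2T^2}+\frac2{\lref T}\Big)\Var(f).
\]
\end{lemma}

\begin{proof}
The odd part of $(1-\Pi)f$ is $f^o$, so \eqref{eq:energy} gives
$-\ip{\cL f}f_\mu\ge\lref\|f^o\|_\mu^2$. This inequality and the assumed one
extend from $\core$ to $D(\cL)$. By density it is enough to consider
$f\in D(\cL)$ with $\mu(f)=0$ and $\|f\|_\mu=1$. Write $f_t=\cP_tf$.
Differentiating $\|f_t\|_\mu^2$ yields
\begin{equation}\label{eq:odd}
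\int_0^T\|f_t^o\|_\mu^2\,dt\le\frac1{2\lref}.
\end{equation}
By Proposition~\ref{prop:wp}, $\ip{Ff_t}{f_{t'}}_\mu=\ip{Ff}{f_{t+t'}}_\mu$
depends only on $t+t'$. With $m=(t+t')/2$ we therefore have
\[
\ip{f_t}{f_{t'}}_\mu=\ip{Ff_m}{f_m}_\mu+2\ip{f_t^o}{f_{t'}^o}_\mu
=\|f_m\|_\mu^2-2\|f_m^o\|_\mu^2+2\ip{f_t^o}{f_{t'}^o}_\mu .
\]
Average over $(t,t')\in[0,T]^2$ and put $\bar f=T^{-1}\int_0^Tf_t\,dt$. The last
term averages to $2\|\bar f^{\,o}\|_\mu^2\ge0$, the density of $m$ is at most
$2/T$, and $\|f_m\|_\mu\ge\|f_T\|_\mu$. With \eqref{eq:odd} this gives
\[
\|\bar f\|_\mu^2\ge\|f_T\|_\mu^2-\frac2{\lref T}.
\]
On the other hand $\cL\bar f=(f_T-f)/T$, so $\|\bar f\|_\mu\le2/(sT)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We may assume $\Lambda>0$. Let $f\in\core$ with $\Var(f)=1$. If
$\|\cL f\|_\mu<\Lambda/6$, then Lemma~\ref{lem:QL} and $\Lambda\le\lref$ give
$\Lambda\le\cQ(f)\le\Lambda/18+5\Lambda/6<\Lambda$, which is impossible. So
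Lemma~\ref{lem:flip} applies with $s=\Lambda/6$. For $T=42/\Lambda$ the factor
in that lemma is at most $144/42^2+2/42<0.13<e^{-2}$. Thus $\trel\le T$, and the
decay estimate follows from the semigroup property.

(ii) The argument is in the spirit of the variational formulae for resolvents of
non-reversible processes, see \cite{KLO}. We may assume $\trel<\infty$. Here
$\cB_1=F$ and $\lbar=|a|$, so for $h\in\core$ the identity \eqref{eq:energy}
reads
\[
\cE(h)=\int(\lref+|a|)(h^o)^2d\mu+\lref\|(1-\Pi)h^e\|_\mu^2 .
\]
Let $f\in\sD$ satisfy $Ff=f$, $\mu(f)=0$ and $\cQ(f)<\infty$. By \eqref{eq:ibp}
applied to $fh$, and by the substitution $v\mapsto-v$,
\[
\int f\LX h\,d\mu=\int afh\,d\mu-\int h\LX f\,d\mu,\qquad
\int fa^+(Fh-h)\,d\mu=-\int afh\,d\mu .
\]
Since $\LX f$ is odd in $v$, it follows that
\[
-\ip f{\cL h}_\mu=\int h^o\LX f\,d\mu+\lref\ip{(1-\Pi)f}{(1-\Pi)h^e}_\mu .
\]
Cauchy--Schwarz now gives $\ip f{\cL h}_\mu^2\le\cQ(f)\ip{-\cL h}h_\mu$, and
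this extends to all $h\in D(\cL)$. Take $h=\int_0^\infty\cP_tf\,dt$. Then
$\cL h=-f$ and $\|h\|_\mu\le\trel(1-e^{-1})^{-1}\|f\|_\mu\le2\trel\|f\|_\mu$.
Hence
\begin{equation}\label{eq:even}
\Var(f)\le2\trel\,\cQ(f)
\end{equation}
for every $f\in\sD$ that is even in $v$. Choosing $f=f_*$ shows that
$2\trel\lref\ge1$. Odd functions satisfy $\cQ(f)\ge\lref\|f\|_\mu^2$, so
\eqref{eq:even} holds for them too. Both $\Var$ and $\cQ$ are quadratic and
invariant under $F$, so they are additive over $f=f^e+f^o$. Thus
\eqref{eq:even} holds on all of $\sD$.
\end{proof}

\section{Exponential convergence to equilibrium}\label{sec:expconv}

We now give conditions on $\Phi$ which ensure that $\Lambda>0$.

\begin{theorem}\label{thm:exp}
Assume Hypothesis~\ref{hyp}. Let $\Psi:\cH\to\R$ be $C^1$ with
$|\Phi-\Psi|\le K$ for a constant $K$, and suppose that one of the following
conditions holds.
\begin{enumerate}[(A)]
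\item There is $\theta\in[0,1/\|\Sigma\|)$ such that, for all $x$,
\[
\|\nabla\Psi(x)\|\le K(1+\|x\|),\quad
\ip{\nabla\Psi(x)}x\ge-\theta\|x\|^2-K,\quad
\|\nabla\Phi(x)\|\le K(1+\|x\|^2).
\]
\item $\Psi$ is non-negative and $C^2$, and $\nabla^2\Psi$ is bounded on bounded
sets. With $W=1+\|x\|^2+\Psi+\|\Sigma^{1/2}\nabla\Psi\|^2$ and some $\theta>0$,
\[
\ip{\nabla\Psi(x)}x\ge\theta\Psi(x)-K,\quad
\|\nabla\Phi\|+\|\nabla\Psi\|\le KW,\quad
\lim_{\|x\|\to\infty}\frac{\|\nabla^2\Psi(x)\|}{W(x)}=0 .
\]
\end{enumerate}
Then $\Lambda>0$, and so \eqref{eq:exp} holds with $C=e$ and
$\kappa=\Lambda/42$. In case (A), $\Lambda$ has a positive lower bound that
depends only on $\Sigma$, $\lref$, $\theta$ and $K$.
\end{theorem}

\begin{proof}
In Section~\ref{sec:proofs4} we deduce this from Proposition~\ref{prop:drift}
below.
\end{proof}

\begin{corollary}\label{cor:convex}
Let $\Phi=\Phi_1+\Phi_2$, where $\Phi_1,\Phi_2$ are $C^1$ and satisfy
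\eqref{eq:pq} with $p=1$ and $q=2$. Then the samplers of Examples~\ref{ex:DB}
and~\ref{ex:contour} converge exponentially, for every $\lref>0$.
\end{corollary}

\begin{proof}
Convexity gives $\Phi_1(x)\ge\Phi_1(0)+\ip{\nabla\Phi_1(0)}x$, so
Hypothesis~\ref{hyp}(i) follows from Fernique's theorem. It also gives
$\ip{\nabla\Phi_1(x)}x\ge-\|\nabla\Phi_1(0)\|\|x\|$. Hence (A) holds with
$\Psi=\Phi_1$ and $K$ large.
\end{proof}

\begin{remark}
In \cite[Theorem 6.2]{DB}, $\Phi_1$ is convex, $\Phi_2$ and $\nabla\Phi_2$ are
bounded, and $\nabla\Phi$ grows at most linearly. That theorem is therefore a
special case of Corollary~\ref{cor:convex}, and its conditions on second
derivatives, including the Lyapunov inequality, can all be dropped. For
instance, $\Phi(x)=\cos(\|x\|^3)$ is now allowed. Note also that (A) is
preserved, with the same constants, when $\Phi$ and $\Psi$ are composed with an
orthogonal projection. So in case (A) the rate is uniform over the finite
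dimensional approximations of the potential used in \cite[Section 7]{DB}.
\end{remark}

\begin{example}[Diffusion bridges with polynomial drift]
Let $\pi_0$ be the law of the Brownian bridge on $[0,1]$ and let
$\Phi(x)=\int_0^1P(x(t))\,dt$, where $P\ge0$ is a polynomial of degree
$2m\ge2$. By Girsanov's theorem, the bridge from $0$ to $0$ of the diffusion
with unit noise and double well drift $b(y)=y-y^3$ has this form, with
$P=(b^2+b')/2$ up to an additive constant. The corresponding example in
\cite[Section 6]{DB} requires $b$ to be bounded.

Fix $s\in(\frac12-\frac1{2m},\frac12)$, and let $\cH$ be the Sobolev space with
norm $\|x\|^2=\sum_nn^{2s}x_n^2$, where $x_n$ are the sine coefficients of $x$.
The covariance of $\pi_0$ on $\cH$ has eigenvalues proportional to $n^{2s-2}$,
so it is of trace class. The space $\cH$ embeds continuously in $L^{2m}(0,1)$,
and $y^{2m}\lesssim1+P(y)$. Hence $\Phi$ is smooth, and H\"older's inequality
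gives
\[
\|\nabla\Phi\|\lesssim1+\Phi,\qquad \|\nabla^2\Phi\|\lesssim(1+\Phi)^{1-1/m}.
\]
Moreover $yP'(y)\ge P(y)-K$ for large $K$, so
$\ip{\nabla\Phi(x)}x\ge\Phi(x)-K$. Thus Hypothesis~\ref{hyp}(i) and (B) hold
with $\Psi=\Phi$. The pure reflection, factorised and contour reflection
samplers all converge exponentially.
\end{example}

\subsection{A drift condition}

To bound $\Lambda$ from below we combine an inequality on a ball with a drift
condition outside it, as is done for reversible diffusions in \cite{BBCG}. The
inequality on a ball holds in any dimension because a quarter turn of the flow
exchanges position and velocity.

\begin{lemma}\label{lem:local}
Let $r>0$ and $f\in\sD$, and let $m$ be the $\pi_0$-average of $\Pi f$ over
$B_r$. Then
\[
\int_{B_r}(\Pi f-m)^2d\pi\le C_r\,\cQ(f),
\]
where $C_r$ depends only on $r$, $\Sigma$, $\lref$ and an upper bound for
$\|\nabla\Phi\|$ on $B_{2r}$.
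\end{lemma}

\begin{proof}
Write $g=\Pi f$ and $h=f-g$. Let $t_0$ be a quarter of the period, so that
$\varphi_{t_0}(x,v)=(v,-x)$ and $t_0^2<3$. Then
\[
g(v)-g(x)=\int_0^{t_0}\LX f(\varphi_tz)\,dt+h(z)-h(\varphi_{t_0}z).
\]
Square this and integrate over $B_r\times B_r\subseteq\cZ_{2r}$ with respect to
$\mu_0$. Since the flow preserves $\mu_0$ and $\cZ_{2r}$,
\[
2\pi_0(B_r)\int_{B_r}(g-m)^2d\pi_0\le\int_{\cZ_{2r}}\big(9|\LX f|^2+6h^2\big)d\mu_0 .
\]
The claim follows because $\lbar$ and the oscillation of $\Phi$ are bounded on
$\cZ_{2r}$.
\end{proof}

\begin{assumption}\label{ass:drift}
There are $C^1$ maps $\Psi:\cH\to\R$, $u:\cH\to\cH$ and $W:\cH\to[1,\infty)$,
with $W$ bounded on bounded sets, and constants $K,c,r>0$ such that
$|\Phi-\Psi|\le K$,
\begin{equation}\label{eq:growth}
\|x\|^2+\|\nabla\Phi\|+\|\nabla\Psi\|+\|u-\nabla\Psi\|^2+\|\Sigma^{1/2}u\|^2
+\|\nabla u\|+\|\nabla W\|^{2/3}\le KW
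\end{equation}
on $\cH$, and
\begin{equation}\label{eq:drift}
\Theta:=\frac{\ip{x+\Sigma\nabla\Psi}u-\Tr(\Sigma\nabla u)}W
+\frac{\ip{\Sigma u}{\nabla W}}{W^2}\ge c\qquad\text{outside }B_r .
\end{equation}
\end{assumption}

\begin{prop}\label{prop:drift}
Under Assumption~\ref{ass:drift}, $\Lambda$ has a positive lower bound that
depends only on $\Sigma,\lref,K,c,r$ and $\sup_{B_{2r}}W$.
\end{prop}

\begin{proof} See Section~\ref{sec:proofs4}. \end{proof}

\subsection{Optimality of the exponents}

\begin{theorem}\label{thm:sharp}
Let $\Sigma$ be the identity. For each of the following potentials
Hypothesis~\ref{hyp}(i) holds, but there is no $\lref>0$ for which the pure
reflection sampler converges exponentially.
\begin{enumerate}[(i)]
\item $\cH=\R$ and $\Phi(x)=\cos(|x|^{q+1})$, where $q>2$. This function is
bounded and $|\Phi'(x)|\lesssim|x|^q$.
\item $\cH=\R^2$ and, for some $\varepsilon\in(0,1)$,
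\[
\Phi(x)=\log\sum_{n\in\mathbb Z}e^{2nx_1-n^2}\cosh(|n|^{1+\varepsilon}x_2).
\]
This function is smooth and convex, and
$\|\nabla\Phi(x)\|\lesssim1+\|x\|^{(1+\varepsilon)/(1-\varepsilon)}$.
\end{enumerate}
Consequently Corollary~\ref{cor:convex} fails for every $q>2$ and for every
$p>1$.
\end{theorem}

\begin{proof} See Section~\ref{sec:proofs4}. \end{proof}

The target in (i) is a bounded perturbation of a Gaussian, and the target in
(ii) is strongly log-concave. Both satisfy the usual Poincar\'e inequality,
which therefore cannot replace the condition $\Lambda>0$.

\section{Hitting times}\label{sec:hitting}

Let $Y_0=X_0$, let $Y_k$ be the position at the $k$-th refreshment, and set
$\tau_r=\inf\{k\ge0:Y_k\in B_r\}$.

\begin{theorem}\label{thm:hit}
Under Hypothesis~\ref{hyp} the following are equivalent.
\begin{enumerate}[(i)]
\item The sampler converges exponentially.
\item For every $r>0$ there is $\alpha>0$ with $\mathbb E_\mu e^{\alpha\tau_r}<\infty$.
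\item For some $r>0$ there is $\alpha>0$ with $\mathbb E_\mu e^{\alpha\tau_r}<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof} See Section~\ref{sec:proofs5}. \end{proof}

For reversible diffusions such an equivalence is proved in \cite{CGZ}.
Monmarch\'e \cite{Mo} showed for general Markov processes that $L^2$
hypocoercivity implies exponential integrability of hitting times. The main
point of Theorem~\ref{thm:hit} is the implication from (iii) to (i). It holds
even though the process is not reversible and, in infinite dimensions, $B_r$ is
not compact.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:construction}}\label{sec:proofs2}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Let $S_tf(z)=\exp(-\int_0^t\lambda(\varphi_sz)ds)f(\varphi_tz)$. Splitting
according to the number of jumps gives
\begin{equation}\label{eq:series}
\cP_tf=\sum_{k\ge0}\int_{t_0+\dots+t_k=t}S_{t_0}JS_{t_1}\cdots JS_{t_k}f\ dt_1\cdots dt_k ,
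\end{equation}
where all $t_i\ge0$ and the term $k=0$ is $S_tf$.

Let $f,g\ge0$ be Borel. The substitution $v\mapsto R_n(x)v$ gives
$\int ga_n^+\cB_nf\,d\mu=\int fa_n^-\cB_ng\,d\mu$. Since $F\lambda_n=a_n^-$ and
$F$ commutes with $\cB_n$ and $\Pi$, we obtain
$\int gJf\,d\mu=\int fFJFg\,d\mu$.

Next, $\lambda-F\lambda=a$ is the derivative of $\Phi$ along the flow, so
\[
\Phi(z)+\int_0^t\lambda(\varphi_sz)\,ds=\Phi(\varphi_tz)+\int_0^tF\lambda(\varphi_sz)\,ds .
\]
Substituting $z=\varphi_{-t}z'$ and using the invariance of $\mu_0$, we find
\[
\int gS_tf\,d\mu
=\int f(z')\,e^{-\int_0^tF\lambda(\varphi_{-s}z')ds}g(\varphi_{-t}z')\,\mu(dz')
=\int fFS_tFg\,d\mu .
\]
The last step uses that changing the sign of $v$ conjugates $\varphi_s$ to
$\varphi_{-s}$. Reversing the order of $t_0,\dots,t_k$ in \eqref{eq:series} now
gives
\begin{equation}\label{eq:dual}
\int g\cP_tf\,d\mu=\int fF\cP_tFg\,d\mu .
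\end{equation}

Taking $g=1$ and using $\cP_t1\le1$, we get $\mu(\cP_tf)\le\mu(f)$. For the
process started from $\mu$, the expected number of jumps in $[0,t]$ is therefore
$\int_0^t\mu(\cP_s\lambda)\,ds\le t\mu(\lambda)<\infty$. This proves
non-explosion. Hence $\cP_t1=1$ a.e., and \eqref{eq:dual} with $g=1$ shows that
$\mu$ is invariant. By Jensen's inequality $\cP_t$ is a contraction on
$L^2_\mu$, and \eqref{eq:dual} identifies its adjoint. For bounded continuous
$f$ we have $\cP_tf\to f$ pointwise and boundedly as $t\to0$. Such functions are
dense, which gives strong continuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $f=\int_0^\infty e^{-t}\cP_th\,dt$, so that $f$ is bounded and $\cL f=f-h$.
By \eqref{eq:series}, $f=\int_0^\infty e^{-t}S_t(h+Jf)\,dt$. Hence, for all $z$
and $s$,
\[
f(\varphi_sz)=\int_s^\infty
\exp\Big(-\int_s^t(1+\lambda(\varphi_{t'}z))\,dt'\Big)(h+Jf)(\varphi_tz)\,dt .
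\]
Both $\lambda$ and $Jf$ are bounded on each orbit. The right hand side is
therefore Lipschitz in $s$, with derivative
$((1+\lambda)f-h-Jf)(\varphi_sz)$ for almost every $s$. This proves that
$f\in\sD$ and gives the formula for $\cL f$. It also shows that
$|\LX f|\lesssim1+\lambda$ a.e., so $\LX f\in L^1_\mu$.

By \eqref{eq:ibp} applied to $f^2$ we have $2\int f\LX f\,d\mu=\int af^2d\mu$.
Since $2f(\cB_nf-f)=\cB_n(f^2)-f^2-(\cB_nf-f)^2$, we also have
\[
2\int\lambda_nf(\cB_nf-f)\,d\mu=-\int a_nf^2d\mu-\int\lambda_n(\cB_nf-f)^2d\mu .
\]
We may sum over $n$ because $\lbar\in L^1_\mu$. The terms containing $af^2$
cancel, and adding the refreshment term gives \eqref{eq:energy}.
\end{proof}

\subsection{Proofs of Section~\ref{sec:expconv}}\label{sec:proofs4}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
All constants below depend only on the quantities listed in the statement. As in
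the perturbation argument of Holley and Stroock \cite{HS}, we work with
$\tilde\mu=e^{\Phi-\Psi}\mu$. This measure is proportional to $e^{-\Psi}\mu_0$
and lies between $e^{-K}\mu$ and $e^K\mu$.

\smallskip\noindent\textbf{Step 1: a test function.} Set
\[
\chi(v)=e^{-\|v\|^2/2},\quad y=(1+\Sigma)u,\quad
\psi=\frac{\chi\ip yv}W,\quad \Gamma=\ip{\nabla\Psi}v\psi-\LX\psi .
\]
On $C^1$ functions $\LX=\ip v{\nabla_x}-\ip x{\nabla_v}$, so
\[
\Gamma=\frac\chi W\Big(\ip yv\Big\langle\nabla\Psi-x+\frac{\nabla W}W,v\Big\rangle
-\ip{(\nabla y)v}v+\ip yx\Big).
\]
Let $c_0=\nu_0(\chi)>0$. The probability measure $c_0^{-1}\chi\nu_0$ is
$\cN(0,\Sigma(1+\Sigma)^{-1})$, and $\Sigma(1+\Sigma)^{-1}y=\Sigma u$. Therefore
\begin{equation}\label{eq:PiGamma}
\Pi\Gamma=\frac{c_0}W\Big(\Big\langle\Sigma u,\nabla\Psi-x+\frac{\nabla W}W\Big\rangle
-\Tr(\Sigma\nabla u)+\ip{(1+\Sigma)u}x\Big)=c_0\Theta .
\end{equation}

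\smallskip\noindent\textbf{Step 2: bounds that are uniform in $x$.} Put
\[
\beta=W^{-1/2}\ip yv,\qquad w=W^{-1/2}\big(\nabla\Psi-y-x+\nabla W/W\big).
\]
By \eqref{eq:growth}, $\|w\|\le C$ and $\|\nabla y\|\le CW$. For the same
reason, $\beta(x,\cdot)$ is a centred Gaussian variable under $\nu_0$ with
variance at most $C$. For $\eta\in(0,\frac12]$ write
\[
U:=\Gamma-\eta\chi\beta^2=U_0+\frac{\chi\ip yx}W,\qquad
U_0=\chi\Big((1-\eta)\beta^2+\beta\ip wv-\frac{\ip{(\nabla y)v}v}W\Big).
\]
Completing the square gives $U_0\ge-C\chi\|v\|^2\ge-C$. Gaussian moment bounds
give $\Pi(U_0^2)\le C$.

Let $c_1=c_0c/4$. By \eqref{eq:drift} and \eqref{eq:PiGamma} we can fix $\eta$
so small that $\Pi U\ge2c_1$ outside $B_r$. On $B_r$ the function $\Theta$ is
bounded by \eqref{eq:growth}, so $\Pi U\ge-C$ there. Thus
$\sigma=\min(\Pi U,2c_1)$ is bounded. Define
\[
\tilde U=U-c_0^{-1}\chi(\Pi U-\sigma)=U_0+c_0^{-1}\chi(\sigma-\Pi U_0).
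\]
The first expression shows that $\tilde U\le U$ and $\Pi\tilde U=\sigma$. The
second shows that $\tilde U\ge-C$ and $\Pi(\tilde U^2)\le C$.

\smallskip\noindent\textbf{Step 3: integration along the flow.} Let $f\in\sD$
with $\cQ(f)<\infty$. The functions $\psi$ and $\Gamma$ are bounded on the
invariant set $\cZ_N$, so \eqref{eq:ibp0} applies to
$\one_{\cZ_N}\psi f^2e^{-\Psi}$. With Young's inequality it gives
\[
\int_{\cZ_N}\Gamma f^2d\tilde\mu=2\int_{\cZ_N}\psi f\LX f\,d\tilde\mu
\le\eta\int_{\cZ_N}\chi\beta^2f^2d\tilde\mu
+\frac1\eta\int\frac\chi W|\LX f|^2d\tilde\mu .
\]
Since $\lbar\le KW\|v\|$, we have $\chi/W\le C/(\lref+\lbar)$. Using
$\tilde U\le U$, and then dominated convergence as $N\to\infty$, we obtain
\begin{equation}\label{eq:Uf}
\int\tilde Uf^2d\tilde\mu\le C\cQ(f).
\end{equation}
Write $g=\Pi f$ and $h=f-g$. By Step 2, for every $x$,
\[
\Pi(\tilde Uf^2)\ge\sigma g^2-C|g|\,\Pi(h^2)^{1/2}-C\Pi(h^2)
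\ge c_1g^2-C\one_{B_r}g^2-C\Pi(h^2).
\]
Integrating this and using \eqref{eq:Uf} gives
\[
\|f\|_\mu^2=\|g\|_\mu^2+\|h\|_\mu^2\le C\cQ(f)+C\int_{B_r}(\Pi f)^2d\pi .
\]
Apply this to $f-m$, with $m$ as in Lemma~\ref{lem:local}. That lemma then
yields $\Var(f)\le\|f-m\|_\mu^2\le C\cQ(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We verify Assumption~\ref{ass:drift}, with a larger constant $K$.

(A) Take $W=1+\|x\|^2$ and $u=Ax$, where $A=(\Sigma+\delta^2)^{-1}$ and
$\delta\in(0,1)$. For each fixed $\delta$, \eqref{eq:growth} holds. We have
$\Sigma A=1-\delta^2A$ and $\|A^{1/2}\|\le1/\delta$, so that
$\delta^2|\ip{\nabla\Psi}{Ax}|\le\delta\|\nabla\Psi\|^2+\delta\ip{Ax}x$. Hence
\begin{align*}
\ip{x+\Sigma\nabla\Psi}u
&=\ip{Ax}x+\ip{\nabla\Psi}x-\delta^2\ip{\nabla\Psi}{Ax}\\
&\ge\Big(\frac{1-\delta}{\|\Sigma\|+\delta^2}-\theta-2\delta K^2\Big)\|x\|^2-K-2K^2 .
\end{align*}
Fix $\delta$ so small that the bracket is positive. The other two contributions
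to $\Theta$ are $O(1/W)$, so \eqref{eq:drift} holds for large $r$. All the
constants depend only on $\Sigma$, $\theta$ and $K$.

(B) Take $W$ as in the statement and $u=\nabla\Psi+\alpha x$, where
$\alpha=1/\|\Sigma\|$. Then $\|\Sigma^{1/2}u\|^2+\|u-\nabla\Psi\|^2\lesssim W$.
As $\|x\|\to\infty$ we have $\|\nabla u\|=o(W)$ and
\[
\|\nabla W\|=\|2x+\nabla\Psi+2\nabla^2\Psi\,\Sigma\nabla\Psi\|=o(W^{3/2}).
\]
All these quantities are bounded on bounded sets, so \eqref{eq:growth} holds.
Since
$\alpha|\ip{\Sigma\nabla\Psi}x|\le\frac12\|\Sigma^{1/2}\nabla\Psi\|^2+\frac\alpha2\|x\|^2$,
\[
\ip{x+\Sigma\nabla\Psi}u\ge\theta\Psi-K+\tfrac\alpha2\|x\|^2
+\tfrac12\|\Sigma^{1/2}\nabla\Psi\|^2\ge c'W-C
\]
for some $c'>0$. The other two contributions to $\Theta$ tend to zero as
$\|x\|\to\infty$, and \eqref{eq:drift} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Hypothesis~\ref{hyp}(i) follows from the stated gradient bounds, since both
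potentials are bounded below. By Theorem~\ref{thm:main}(ii) it suffices to show
that $\Lambda=0$. Fix a $C^1$ function $\phi:\R\to[0,1]$ that equals $1$ on
$[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Below, $N$ is an integer
tending to infinity, and implied constants do not depend on $N$. We shall use
that $\Var(f)\ge(1-\mu(f\ne0))\|f\|_\mu^2$.

(i) Let $f(x,v)=\phi(N(x-N))$ and $I=[N-1/N,N+1/N]$. On $I$ the density of $\pi$
is comparable to $e^{-N^2/2}$, so $\Var(f)\gtrsim N^{-1}e^{-N^2/2}$. We have
$\Pi f=f$, and $v^2/(\lref+b|v|)\lesssim(v^2+|v|)/(1+b)$ uniformly in $b\ge0$.
Hence
\[
\cQ(f)\lesssim N^2e^{-N^2/2}\int_I\frac{dx}{1+N^q|\sin(x^{q+1})|}.
\]
Substitute $s=x^{q+1}$, so that $dx\lesssim N^{-q}ds$. The range of $s$ is
covered by $O(N^{q-1})$ periods, and the integral of $(1+N^q|\sin s|)^{-1}$ over
one period is $O(N^{-q}\log N)$. The integral over $I$ is thus
$O(N^{-1-q}\log N)$, and $\cQ(f)/\Var(f)\lesssim N^{2-q}\log N\to0$.

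(ii) By Young's inequality,
\[
2nx_1+|n|^{1+\varepsilon}|x_2|\le\tfrac12n^2+4x_1^2+C|x_2|^{2/(1-\varepsilon)}.
\]
So the series and its derivatives converge locally uniformly, and
$0\le\Phi\lesssim1+\|x\|^{2/(1-\varepsilon)}$. The function $\Phi$ is convex,
being the logarithm of a positive combination of exponentials of linear
functions. Convexity and $\Phi\ge0$ give
$(1+\|x\|)\|\nabla\Phi(x)\|\le\sup_{B_{1+2\|x\|}}\Phi$, which is the stated
gradient bound.

\smallskip\noindent\textbf{Step 1: the mass of a strip.} Let
$I=\{x:||x_1|-N|\le2/N\}$, and note that
\[
\Phi(x)=x_1^2+\log\sum_ne^{-(n-x_1)^2}\cosh(|n|^{1+\varepsilon}x_2).
\]
For $x\in I$, keeping only the term $n=N$ or $n=-N$ gives
$\Phi(x)\ge x_1^2+N^{1+\varepsilon}|x_2|-2$. If in addition
$|x_2|\le N^{-1-\varepsilon}$, then
$|n|^{1+\varepsilon}|x_2|\le1+n^2/N^2\le C+\frac12(n-x_1)^2$, and so
$\Phi(x)\le x_1^2+C$. Put
\[
g(x)=\phi(N(|x_1|-N)),\qquad \delta=N^{-1-\varepsilon/2},\qquad
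M=N^{-2-\varepsilon}e^{-3N^2/2}.
\]
The two bounds on $\Phi$ imply
\begin{equation}\label{eq:strip}
\pi(I)\lesssim M\lesssim\|g\|_\mu^2,\qquad
\pi(I\cap\{|x_2|\ge\delta/2\})\lesssim M\exp(-N^{\varepsilon/2}/2).
\end{equation}

\smallskip\noindent\textbf{Step 2: an almost conserved function.} Where
$(x_2,v_2)\ne0$, the quantities
\[
\rho=(x_2^2+v_2^2)^{1/2},\qquad \xi=\frac{x_1v_2-x_2v_1}\rho,\qquad
\zeta=\frac{x_1x_2+v_1v_2}\rho
\]
are constant along the flow, and $x_1=(\xi v_2+\zeta x_2)/\rho$. Let
$\ell=\log N$ and $\Omega=\{\rho\ge1/\ell,\ |\zeta|\le\ell\}$. On
$\Omega\cap\{|x_2|\le\delta\}$ we have $1-\delta^2\ell^2\le|v_2|/\rho\le1$, and
therefore
\begin{equation}\label{eq:xi}
\big||x_1|-|\xi|\big|\le|\xi|\delta^2\ell^2+\delta\ell^2 .
\end{equation}
If either $|x_1|$ or $|\xi|$ is at most $2N$, then \eqref{eq:xi} forces
$|\xi|\le3N$ for large $N$, and its right hand side is $o(1/N)$ uniformly.
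Define
\[
f=\one_\Omega\ \phi(N(|\xi|-N))\ \phi(x_2/\delta).
\]
The first two factors are constant on orbits, so $f\in\sD$. By \eqref{eq:xi},
for large $N$ the product of these two factors vanishes when $|x_2|\le\delta$
and $x\notin I$. Thus $f=0$ for $x\notin I$, and $|\LX f|\lesssim|v_2|/\delta$
with $\LX f=0$ unless $x\in I$ and $|x_2|\ge\delta/2$. By \eqref{eq:strip},
$\|\LX f\|_\mu^2=o(M)$.

\smallskip\noindent\textbf{Step 3: comparison with $g$.} Suppose that $x\in I$,
$|x_2|\le\delta/2$, $|v_2|\ge1/\ell$ and $|v_1|\le\ell/2$. Then
$|\zeta|\le N\delta\ell+\ell/2\le\ell$, so $z\in\Omega$. By \eqref{eq:xi},
$|f-g|=o(1)$ uniformly on this set. The conditions on $v$ hold with
$\nu_0$-probability tending to one. Since $f$ and $g$ take values in $[0,1]$ and
vanish for $x\notin I$, \eqref{eq:strip} gives $\|f-g\|_\mu^2=o(M)$.

As $\Pi g=g$, it follows that $\|(1-\Pi)f\|_\mu^2=o(M)$, and so $\cQ(f)=o(M)$.
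It also follows that $\Var(f)\gtrsim M$. Hence $\Lambda=0$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:hitting}}\label{sec:proofs5}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Let $\cP^0_t$ be the semigroup without refreshment, given by
Proposition~\ref{prop:wp}. Let $\cL_0$ be its generator and
$\cG=(\lref-\cL_0)^{-1}$. Conditioning on the first refreshment gives
\[
\cP_t=e^{-\lref t}\cP_t^0+\int_0^t\lref e^{-\lref s}\cP_s^0\Pi\cP_{t-s}\,ds .
\]
Hence $\cL=\cL_0+\lref(\Pi-1)$, with equal domains. Under $\mathbb P_\mu$ the
sequence $(Y_k)$ is a stationary Markov chain with transition operator
$\cK=\lref\Pi\cG$ on $L^2_\pi$. This operator is self-adjoint because
$\cG^*=F\cG F$. Put $\cK_r=\one_{B_r^c}\cK\one_{B_r^c}$, so that
$\mathbb P_\mu(\tau_r>n)=\ip1{\cK_r^n1}_\mu$ for $n\ge1$.

We first recall why $\tau_r$ has an exponential moment if and only if
$\|\cK_r\|<1$. One direction is clear. For the other, suppose that
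$\mathbb P_\mu(\tau_r>n)\le C\varrho^n$ with $\varrho<1$. For bounded $g$ we
have $\ip g{\cK_r^{2n}g}_\mu\le C\|g\|_\infty^2\varrho^{2n}$, so the spectral
measure of $g$ is supported in $[-\varrho,\varrho]$. Bounded functions are
dense, and therefore $\|\cK_r\|\le\varrho$.

(iii)$\Rightarrow$(i). Let $f\in\core$, take $m$ from Lemma~\ref{lem:local}, and
set $g=\Pi f-m$. From $(\lref-\cL_0)(f-m)=\lref g-\cL f$ we obtain
$g=\cK g-\Pi\cG\cL f$. Multiplying by $\one_{B_r^c}$ gives
\[
(1-\|\cK_r\|)\,\|\one_{B_r^c}g\|_\mu\le\|\one_{B_r}g\|_\mu+\lref^{-1}\|\cL f\|_\mu .
\]
Lemmas~\ref{lem:local} and~\ref{lem:QL} now yield
\[
\Var(f)\le\|g\|_\mu^2+\|(1-\Pi)f\|_\mu^2
\lesssim\cQ(f)+\|\cL f\|_\mu^2
\lesssim\|\cL f\|_\mu^2+\|\cL f\|_\mu\Var(f)^{1/2}.
\]
Hence $\Var(f)\lesssim\|\cL f\|_\mu^2$, and Lemma~\ref{lem:flip} shows that
$\trel<\infty$.

(i)$\Rightarrow$(ii). Suppose that $\|\cK_r\|=1$ for some $r>0$. Since $\cK_r$
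is self-adjoint and preserves positivity, there are unit vectors
$g_j\in L^2_\pi$ that vanish on $B_r$ and satisfy $\ip{g_j}{\cK g_j}_\mu\to1$.
As $\cK$ is a contraction, $\|\cK g_j-g_j\|_\mu\to0$. The functions
$f_j=\lref\cG g_j$ satisfy $\cL f_j=\lref(\cK g_j-g_j)\to0$. By (i),
\[
f_j-\mu(f_j)=-\int_0^\infty\cP_t\cL f_j\,dt\to0 .
\]
Since $\Pi f_j=\cK g_j$, this implies $\Var(g_j)\to0$. But
$\Var(g_j)\ge\pi(B_r)>0$, a contradiction.

The implication (ii)$\Rightarrow$(iii) is trivial.
\end{proof}

\end{document}
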